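# Exact limits on quantum transport with classical noise or quantum baths, and optimal transport when the two are combined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small networks indicate that a thermal bath combined with random telegraph noise (RTN) often transports an excitation better than the noise alone. We establish an exact and much stronger separation for networks of any size. For any quantum dynamics with a stationary state $\rho$, we prove that the average trapping time of a state $\sigma$ obeys $\Gamma\tau\ge e^{-D(\sigma\|\rho)}/p$. Here $\Gamma$ is the rate of the sink, $p$ is the stationary population of the trap site and $D$ is the relative entropy. For thermal baths this gives an Arrhenius-type bound at arbitrary coupling, which grows exponentially with the length of an uphill chain. A companion inequality shows that no stationary classical noise brings $\Gamma\tau$ below 2 when the trap starts empty. We then prove that the bath+RTN model escapes both limits. Consider any connected network in which coupled sites have different energies, at any positive temperature. One telegraph fluctuator and identical weak baths can be chosen so that, for all sufficiently weak sinks and all initial states, $\Gamma\tau$ is arbitrarily close to its absolute minimum of 1. The proofs use the microscopic Hamiltonian and involve no uncontrolled approximation.

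## 1. Introduction

An environment can help an excitation cross a quantum network. This environment-assisted quantum transport (ENAQT) [1, 2] was first discussed for light-harvesting complexes, and it has since been realized with superconducting circuits [3] and trapped ions [4].

The environment is usually described either by classical fluctuations of the site energies or by baths of harmonic oscillators. Within the first description, spatial correlations [5] and site-dependent dephasing rates [6] have been tuned to improve the transport. Kurt, Rossi and Piilo [7] combined the two descriptions. Solving a variational polaron master equation for a three-site chain and ring, they found that bath+RTN outperforms RTN only in most of the parameter range they explored. They asked what happens for more sites, other coupling configurations, other temperatures and other spectral densities. Their later numerical study treated random-removal and small-world networks [8].

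Analytical limits are available in special settings. For instance, Cortes and Jacob [9] bounded the efficiency of a Markovian dimer with dephasing. Quantization results fix the mean return or decay time of an excitation that starts on the trap [10, 11]. Dörstel *et al.* [12] bounded the slowest relaxation rate of a symmetric classical generator by its mean absorption rate. Liebert and Scholes [13] bounded the effect of initial coherence for a given dynamics.

It is also known that nonthermal noise acting together with a bath can invert populations, rectify motion and pump heat [14–17]. This ratchet mechanism is the physical idea behind our construction in Sec. 3.3.

A comparison at selected parameters leaves two questions open. Does the combination achieve something that no choice of noise alone, or of comparable baths alone, could achieve? How close does it come to the best conceivable transport?

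We answer both questions. Theorem 1 bounds the trapping time for every environment that has a stationary state, with no assumption on its memory or coupling strength. Theorem 2 shows that bath+RTN approaches the absolute optimum in all three figures of merit of [7]: long-time target population, efficiency and average trapping time.

Section 2 introduces the model and an exact equation for the reduced dynamics. Section 3 presents the general bound, applies it to noise only and bath only, and then treats the combination. Section 4 concludes.

## 2. Model

We take the model of [7] with $N\ge2$ sites and $\hbar=1$. Writing $P_n=|n\rangle\langle n|$, the Hamiltonian is $H=H_S(t)+H_E+H_I$, with

$$
\begin{aligned}
H_S(t)&=\sum_n[\epsilon_n+\Omega_n\alpha(t)]P_n+\sum_{n\ne m}V_{nm}|n\rangle\langle m|,\\
H_E&=\sum_{n,k}\omega_{n,k}b^\dagger_{n,k}b_{n,k},\qquad
H_I=\sum_nP_nB_n,
\end{aligned}\tag{1}
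$$

and $B_n=\sum_k(g_{n,k}b^\dagger_{n,k}+g^*_{n,k}b_{n,k})$. The stationary RTN $\alpha(t)=\pm1$ flips at rate $\nu/2$, so its correlation function is $e^{-\nu|t-t'|}$. We write $H_\pm$ for the two values of $H_S(t)$.

The excitation starts in a state $\sigma_S$, independent of the noise. The baths start in their thermal state $\rho_E$ at inverse temperature $0<\beta<\infty$. We assume that the spectral densities $J_n$ are integrable and that the reorganization energies $E^r_n=\int_0^\infty J_n(\omega)\,d\omega/\omega$ are finite. The bath correlation functions are

$$
C_n(t)=\int_0^\infty d\omega\,J_n(\omega)\left[\coth(\beta\omega/2)\cos\omega t-i\sin\omega t\right].
$$

The sink adds $-i\Gamma P/2$ to $H$, where $P=P_N$ and $\Gamma=2\kappa$ in the notation of [7]. We set $Q=1-P$. If $S(t)$ is the survival probability, the efficiency and the average trapping time are

$$
\eta(t)=1-S(t),\qquad \tau=\int_0^\infty S(t)\,dt .
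$$

We also use $\tau_s=\int_0^\infty e^{-st}S(t)\,dt$, which increases to $\tau$ as $s\downarrow0$.

Since $\dot S\ge-\Gamma S$, the function $e^{\Gamma t}S(t)$ is nondecreasing. Hence $S(u)-e^{-\Gamma u}$ is nonnegative, and for $u\ge t$ it is at least $e^{-\Gamma(u-t)}[S(t)-e^{-\Gamma t}]$. Integration over $u$ gives

$$
0\le 1-e^{-\Gamma t}-\eta(t)\le\Gamma\tau-1 .\tag{2}
$$

Thus $\Gamma\tau=1$ is the absolute optimum. It corresponds to an excitation that sits on the trap from the start.

We next derive the reduced dynamics. Let $\varrho_\alpha(t)$ be the reduced density matrix summed, with their probabilities, over the noise histories with $\alpha(t)=\alpha$. For pairs $Y=(Y_+,Y_-)$ we use the norm $\|Y\|=\|Y_+\|_1+\|Y_-\|_1$. Without baths, $\varrho$ evolves under the contraction semigroup generated by

$$
\mathcal L_0=\mathcal H+\tfrac\nu2\mathcal F-\tfrac\Gamma2\{P,\cdot\},\qquad
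(\mathcal HY)_\alpha=-i[H_\alpha,Y_\alpha],\quad(\mathcal FY)_\alpha=Y_{-\alpha}-Y_\alpha .
$$

Expand in $H_I$, apply Wick's theorem, and average over the Markovian noise. Then $\varrho(t)$ is a sum over pairings of time-ordered vertices, with $e^{t\mathcal L_0}$ between consecutive vertices. A pair at times $u<u'$, summed over its site label $n$, acts as

$$
Y\mapsto C_n(u'-u)P_nY-C_n(u'-u)^*YP_n\ \text{ at }u,\qquad Y\mapsto-[P_n,Y]\ \text{ at }u' .\tag{3}
$$

The terms with $k$ pairs have total norm at most $(2Nt^2\max_nC_n(0))^k/k!$. The series therefore converges absolutely and depends continuously on the $C_n$. As usual, it defines the dynamics for continuous spectral densities.

Call a pairing irreducible if at least one pair is open at all times between its first and last vertex. Resummation gives the exact equation

$$
\dot\varrho(t)=\mathcal L_0\varrho(t)+\int_0^t\mathcal K(t-u)\varrho(u)\,du,\tag{4}
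$$

where $\mathcal K=\sum_{k\ge1}\mathcal K_k$ and $\mathcal K_k$ collects the irreducible pairings with $k$ pairs. Expansions of this kind are standard in rigorous weak-coupling theory [18, 19]. We need one estimate, which we prove directly.

Suppose that $C_n=\lambda C$ for all $n$, with $4N|C(t)|\le c_0e^{-\mu t}$ for $t\ge0$. A pair of duration $t$ then has weight at most $\lambda c_0e^{-\mu t}$. Integrating over a gap between vertices in which $m$ pairs are open gives $1/(\mu m)$. If the next vertex closes a pair, there are $m$ choices of that pair. Each of the $2k-1$ gaps therefore contributes at most $1/\mu$. There are at most $4^{k-1}$ irreducible sequences of openings and closings, so

$$
\int_0^\infty\|\mathcal K_k(t)\|\,dt\le\frac{\lambda c_0}{\mu}\left(\frac{4\lambda c_0}{\mu^2}\right)^{k-1}.\tag{5}
$$

Now set $\nu=2\lambda$ and take $0\le\Gamma\le\lambda$ and $0<s\le\lambda$. For $\lambda\le\mu^2/(8c_0)$, the terms with $k\ge2$ sum to $O(\lambda^2)$. In the Laplace transform of $\mathcal K_1$ we use Duhamel's estimate $\|e^{t(\mathcal L_0-s)}-e^{t\mathcal H}\|\le4\lambda t$. It follows that $X=\int_0^\infty e^{-st}\varrho(t)\,dt$ satisfies

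$$
sX-\varrho(0)=\mathcal HX+\lambda(\mathcal F+\mathcal W)X-\tfrac\Gamma2\{P,X\}+\mathcal EX,\qquad\|\mathcal E\|\le K\lambda^2,\tag{6}
$$

where

$$
\mathcal WY=-\sum_n\int_0^\infty dt\,\big[P_n,\,e^{t\mathcal H}\big(C(t)P_nY-C(t)^*YP_n\big)\big].
$$

Here and below, $K$ denotes constants independent of $\lambda$, $\Gamma$, $s$ and $\sigma_S$. Since $X\ge0$, we have $\|X\|=\tau_s$.

Let $|n,\alpha\rangle$ and $E_{n\alpha}$ be the eigenvectors and eigenvalues of $H_\alpha$. The trace-preserving generator $\mathcal W$ transfers population from $|n,\alpha\rangle$ to $|m,\alpha\rangle$, $m\ne n$, at the golden-rule rate

$$
\gamma(E_{n\alpha}-E_{m\alpha})\sum_i|\langle m,\alpha|P_i|n,\alpha\rangle|^2,\qquad
\gamma(\omega)=\int_{-\infty}^\infty e^{i\omega t}C(t)\,dt .\tag{7}
$$

## 3. Results

### 3.1. Steady-state population and trapping time

It was observed in [7] that a large steady-state population of the target does not guarantee efficient transport. We show that a small one does force slow transport, by an amount that depends on the initial state.

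We work in a setting that includes the environment. Observables form a von Neumann algebra. The sink-free Heisenberg evolution $\Phi_t$ is a weak\*-continuous semigroup of normal, unital, completely positive maps, with generator $\mathcal G$. This covers unitary system–bath dynamics, Lindblad dynamics and classical noise. All states are normal, and $\rho$ is stationary under $\Phi_t$.

A bounded loss operator $\Lambda\ge0$ changes the generator to $\mathcal G-\frac12\{\Lambda,\cdot\}$, with semigroup $\Phi^\Lambda_t$. For $A\ge0$ define

$$
T_A=\int_0^\infty\Phi_t^\Lambda(A)\,dt .
$$

Then $\langle T_1\rangle_\sigma$ equals $\tau$ for $\Lambda=\Gamma P$, and equals $\tau_s$ for $\Lambda=\Gamma P+s$.

**Theorem 1.** *Let $D(\sigma\|\rho)$ be the quantum relative entropy. Every initial state $\sigma$ satisfies*

$$
\langle T_1\rangle_\sigma\ge\frac{e^{-D(\sigma\|\rho)}}{\langle\Lambda\rangle_\rho}.\tag{8}
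$$

*If $Q$ is a projection with $\langle Q\rangle_\sigma=1$, and $w\sigma\le\rho$ for some $w>0$, then*

$$
\langle T_Q\rangle_\sigma\ge\frac{w}{\langle\Lambda\rangle_\rho}.\tag{9}
$$

*Proof.* Replacing $\Lambda$ by $\Lambda+s$ and letting $s\downarrow0$ at the end, we may assume $\Lambda\ge s>0$. Then $T_A$ is bounded, lies in the domain of $\mathcal G$, and satisfies

$$
\mathcal G(T_A)=\tfrac12\{\Lambda,T_A\}-A .\tag{10}
$$

Fix $c>0$ and put $R=(T_A+c)^{-1}$. Choi's inequality [20] states that $\Phi(Y^{-1})\ge\Phi(Y)^{-1}$ for every unital positive map $\Phi$ and every positive invertible $Y$. Such a $Y$ also obeys $Y^{-1}\ge2R-RYR$, because the difference is $(Y^{-1}-R)Y(Y^{-1}-R)$. Hence

$$
\Phi_t(R)\ge[\Phi_t(T_A)+c]^{-1}\ge R-R[\Phi_t(T_A)-T_A]R .
$$

Take the expectation in $\rho$, use stationarity, divide by $t$ and let $t\downarrow0$. This gives $\langle R\,\mathcal G(T_A)R\rangle_\rho\ge0$. Since $RT_A=1-cR$, we can complete a square:

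$$
\tfrac12R\{\Lambda,T_A\}R=\tfrac12\{\Lambda,R\}-cR\Lambda R
=\frac{\Lambda-(1-2cR)\Lambda(1-2cR)}{4c}\le\frac{\Lambda}{4c}.
$$

Together with (10), this proves the key inequality

$$
\langle RAR\rangle_\rho\le\frac{\langle\Lambda\rangle_\rho}{4c}.\tag{11}
$$

For (8), take $A=1$. The variational inequality for relative entropy [21] reads $\langle\log Y\rangle_\sigma\le D(\sigma\|\rho)+\log\langle Y\rangle_\rho$. With $Y=R^2$ and Jensen's inequality it yields

$$
(\langle T_1\rangle_\sigma+c)^{-2}\le e^{\langle\log R^2\rangle_\sigma}\le e^{D(\sigma\|\rho)}\frac{\langle\Lambda\rangle_\rho}{4c}.
$$

The choice $c=\langle T_1\rangle_\sigma$ gives (8).

For (9), take $A=Q$. The Cauchy–Schwarz and Jensen inequalities give

$$
\langle RQR\rangle_\rho\ge w\langle RQR\rangle_\sigma\ge w|\langle QR\rangle_\sigma|^2=w\langle R\rangle_\sigma^2\ge w(\langle T_Q\rangle_\sigma+c)^{-2}.
$$

Insert (11) and choose $c=\langle T_Q\rangle_\sigma$. ∎

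The first step is an operator version of the stationarity inequality of Donsker and Varadhan [22] for classical Markov processes. The completed square lets us dispense with any commutation between $\Lambda$, $\rho$ and $\sigma$.

Write $p=\langle P\rangle_\rho$. If $\tau<\infty$, the excitation is eventually absorbed, so it spends a mean time $1/\Gamma$ on the trap. Theorem 1 therefore gives

$$
\Gamma\tau\ge\frac{e^{-D(\sigma\|\rho)}}{p},\qquad\Gamma\tau\ge1+\frac wp,\tag{12}
$$

where the second bound requires an initially empty trap and $w\sigma\le\rho$.

Neither bound can be improved by a constant factor. Consider two sites with hopping rates $kp$ towards the trap and $k(1-p)$ away from it. Starting from site 1, we have $w=e^{-D}=1-p$ and $\Gamma\tau=(1+\Gamma/k)/p$. The second bound is attained as $k\to\infty$. The first is attained asymptotically if also $p\to0$.

The theorem also limits the efficiency at finite times. For $\sigma=\rho$, Eq. (8) gives

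$$
e^{-st}\eta_\rho(t)\le\int_0^\infty e^{-su}\,d\eta_\rho(u)=1-s\tau_s\le\Gamma p/s .
$$

Taking $s=1/t$ shows that $\eta_\rho(t)\le e\Gamma pt$. Now apply monotonicity of $D$ [21] to the two-outcome measurement "trapped by time $t$". It gives $D(\sigma\|\rho)\ge\eta_\sigma\log(1/\eta_\rho)-\log2$. Thus, whenever $e\Gamma pt<1$,

$$
\eta_\sigma(t)\le\frac{D(\sigma\|\rho)+\log2}{\log[1/(e\Gamma pt)]}.\tag{13}
$$

### 3.2. Transport with noise only and with baths only

We first remove the baths and allow any stationary classical noise. That is, $H_S(t)=h_S(\theta_t\chi)$, where $\theta_t$ is a measurable, measure-preserving flow on a standard probability space of histories $\chi$, and $\mathbb E\|h_S\|<\infty$. The noise may have any spatial and temporal correlations, and it may act on the couplings as well.

The observables are bounded random matrices, evolving as $\Phi_t(Y)(\chi)=U_t(\chi)^\dagger Y(\theta_t\chi)U_t(\chi)$, where $U_t$ is the propagator. The state $\langle Y\rangle_\rho=\mathbb E\,\mathrm{Tr}\,Y/N$ is stationary. Hence $p=1/N$, $D=\log N-S_{\rm vN}(\sigma_S)$ and $w=1/(N\|\sigma_S\|_\infty)$, where $S_{\rm vN}$ is the von Neumann entropy. Equation (12) becomes

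$$
\Gamma\tau\ge e^{S_{\rm vN}(\sigma_S)},\qquad
\Gamma\tau\ge1+\frac1{\|\sigma_S\|_\infty}\quad\text{if }P\sigma_S=0 .\tag{14}
$$

The same bounds hold for any unital Lindblad dynamics, including pure dephasing.

In particular, $\Gamma\tau\ge2$ from every site other than the trap. For a dephased dimer, this agrees with the bound of [9] in the limit of slow recombination. Choosing $\sigma_S=Q/(N-1)$ shows that at least one such site has $\Gamma\tau\ge N$.

We now remove the noise and keep the baths. Define

$$
F_{\rm in}=\mathrm{Tr}(\sigma_SH_S)-\beta^{-1}S_{\rm vN}(\sigma_S),\qquad
\bar H=\sum_n(\epsilon_n-E^r_n)P_n-\sum_{n\ne m}|V_{nm}|\,|n\rangle\langle m| .
$$

**Corollary.** *For all spectral densities and coupling strengths, the bath only model obeys*

$$
\Gamma\tau\ge r:=\frac{e^{-\beta F_{\rm in}}}{\langle N|e^{-\beta\bar H}|N\rangle}.\tag{15}
$$

*Proof.* Begin with finitely many modes, and take $\rho=e^{-\beta H}/Z$ and $\sigma=\sigma_S\otimes\rho_E$. With $Z_E=\mathrm{Tr}\,e^{-\beta H_E}$, and because $\langle H_I\rangle_\sigma=0$,

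$$
D(\sigma\|\rho)=\beta F_{\rm in}+\log(Z/Z_E).\tag{16}
$$

Expand $\mathrm{Tr}(P_ne^{-\beta H})$ in the couplings $V$. The terms are closed paths $n_0,\dots,n_k$ starting and ending at $n$, with residence times $u_i$ that sum to $\beta$. Completing the square in the oscillators gives $\mathrm{Tr}\,e^{-\beta(H_E+B_n)}=Z_Ee^{\beta E_n^r}$. Hölder's inequality for Schatten norms then bounds the bath factor of a path:

$$
\Big|\mathrm{Tr}\prod_ie^{-u_i(H_E+B_{n_i})}\Big|\le\prod_i\big(Z_Ee^{\beta E^r_{n_i}}\big)^{u_i/\beta}=Z_E\,e^{\sum_iu_iE^r_{n_i}} .
$$

Replacing each coupling by its modulus and resumming, we obtain

$$
\mathrm{Tr}(P_ne^{-\beta H})\le Z_E\langle n|e^{-\beta\bar H}|n\rangle .\tag{17}
$$

Equations (8), (16) and (17) imply

$$
\tau_s\ge\frac{e^{-\beta F_{\rm in}}}{\mathrm{Tr}[(\Gamma P+s)e^{-\beta\bar H}]}.\tag{18}
$$

For continuous spectra, choose discretizations for which the $E_n^r$ converge and the $C_n$ converge locally uniformly. By the series of Sec. 2, $S(t)$ converges, and so does $\tau_s$ for $s>0$. Hence (18) persists, and $s\downarrow0$ gives (15). ∎

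Since $D\ge0$, Eqs. (16) and (17) also give $p\le1/r$ and $D\le\bar D:=\beta F_{\rm in}+\log\mathrm{Tr}\,e^{-\beta\bar H}$. Inserting these into (13) gives a bound that likewise survives the continuum limit:

$$
\eta(t)\le\frac{\bar D+\log2}{\log[r/(e\Gamma t)]}\qquad(e\Gamma t<r).\tag{19}
$$

As an example, take an uphill chain with $\epsilon_n=(n-1)\delta$, $\delta>0$, and nearest-neighbour couplings $0<|V_{n,n+1}|\le v$. Let $E^r_n\le E^r$ and $\sigma_S=P_1$, so that $F_{\rm in}=0$. There are at most $2^k$ closed paths with $k$ hops from site $N$, and each stays within distance $k/2$ of it. Therefore

$$
\langle N|e^{-\beta\bar H}|N\rangle\le\sum_k\frac{(2\beta v)^k}{k!}\,e^{\beta E^r-\beta\delta(N-1-k/2)},
$$

and

$$
\Gamma\tau\ge\exp\!\big[\beta\delta(N-1)-\beta E^r-2\beta v\,e^{\beta\delta/2}\big].\tag{20}
$$

Moreover, $\bar D\le\beta(E^r+2v)-\log(1-e^{-\beta\delta})$, independently of $N$. By (19), the efficiency at fixed $\Gamma t$ is $O(1/N)$. No shaping of the spectral densities at bounded reorganization energy can avoid these conclusions.

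### 3.3. Transport in the bath+RTN model

Call a bond *admissible* if $V_{nm}\ne0$ and $\epsilon_n\ne\epsilon_m$.

**Theorem 2.** *Suppose that the admissible bonds connect all sites. Fix $0<\beta<\infty$ and $0<\zeta\le1$. There are noise amplitudes $\Omega_n$, a rate $\nu$, a spectral density $J$ common to all sites with $\beta E^r\le\zeta$, and a number $\Gamma_0>0$, such that the following hold for every $\sigma_S$.*

*(i) Without a sink, the population $p_N(t)$ of the target satisfies*

$$
\liminf_{s\downarrow0}\ s\int_0^\infty e^{-st}p_N(t)\,dt\ge1-\zeta .
$$

*(ii) For all $0<\Gamma\le\Gamma_0$ and all $t\ge0$,*

$$
\Gamma\tau\le1+\zeta,\qquad\eta(t)\ge1-e^{-\Gamma t}-\zeta .\tag{21}
$$

The noise periodically lifts each site, at random times, above its neighbour on the way to the trap. The bath is chosen to accept the energy released by these steps, and by no other downward steps.

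*Proof.* Put $\xi=\zeta/10$.

*Choice of noise.* Select a spanning tree of admissible bonds, rooted at $N$. Let $d_n$ be the depth of $n$, let $n'$ be its parent, and set $\alpha_n=(-1)^{d_n}$. Take $\Omega_n=\Omega\alpha_na_n$, where the $a_n\in[1,2]$ are linearly independent over the rationals.

For large $\Omega$, nondegenerate perturbation theory shows that $H_\pm$ have simple spectra, with

$$
E_{n\alpha}=\epsilon_n+\alpha\Omega_n+O(\Omega^{-1}),\qquad|n,\alpha\rangle=|n\rangle+O(\Omega^{-1}).
$$

For $n\ne N$, the step $n\to n'$ in the noise state $\alpha_n$ releases the energy

$$
\omega_n=E_{n\alpha_n}-E_{n'\alpha_n}=\Omega(a_n+a_{n'})+\epsilon_n-\epsilon_{n'}+O(\Omega^{-1})>0 .
$$

By rational independence, only one other transition has the same leading term, namely $n'\to n$ in the noise state $-\alpha_n$. Its frequency is $\omega_n-2(\epsilon_n-\epsilon_{n'})+O(\Omega^{-1})$. Since the bond is admissible, $\omega_n$ differs from the frequency of every other transition of $H_\pm$ when $\Omega$ is large.

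The corresponding matrix element in (7),

$$
M_n=\sum_i|\langle n',\alpha_n|P_i|n,\alpha_n\rangle|^2,
$$

is positive. Indeed, $\langle n|n',\alpha_n\rangle=-V_{nn'}/\omega_n+O(\Omega^{-2})$ is nonzero, so the term $i=n$ does not vanish.

*Choice of bath.* Let $J=\lambda j$ and $\nu=2\lambda$, with

$$
j(\omega)=\omega^3q(\omega^2)^2e^{-\omega^2/\Omega^2}
$$

and $q$ a real polynomial. Then $\gamma(\omega)=2\pi j(\omega)/(1-e^{-\beta\omega})$ for real $\omega$, and $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$. By interpolation, choose $q$ so that $\gamma(\omega_n)=1/M_n$ and $\gamma$ vanishes at all other positive transition frequencies of $H_\pm$.

The function $\gamma$ is analytic for $|\mathrm{Im}\,\omega|<2\pi/\beta$ and has Gaussian decay along horizontal lines in this strip. A contour shift shows that $C(t)$ decays exponentially. Equation (6) therefore applies for small $\lambda$.

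*Drift towards the trap.* Let $\Pi$ delete the off-diagonal elements of each $Y_\alpha$ in the eigenbasis of $H_\alpha$. Then $\Pi(\mathcal F+\mathcal W)\Pi$ generates a classical Markov chain on the pairs $(n,\alpha)$. Its only transitions are:

- $(n,\alpha_n)\to(n',\alpha_n)$, at rate $1$;
- $(n',\alpha_n)\to(n,\alpha_n)$, at rate $e^{-\beta\omega_n}$;
- $(n,\alpha)\to(m,-\alpha)$, at rate $|\langle m,-\alpha|n,\alpha\rangle|^2=\delta_{nm}+O(\Omega^{-2})$.

Let $\mathcal A$ be the generator of this chain acting on functions, and define

$$
h(N,\alpha)=0,\qquad h(n,\alpha)=3d_n-\delta_{\alpha,\alpha_n}\quad(n\ne N).
$$

Note that $0\le h\le3N$. Consider the limiting rates at $\Omega=\infty$, and let $n\ne N$. From $(n,\alpha_n)$, a step to the parent changes $h$ by $-2$ and a flip changes it by $+1$. From $(n,-\alpha_n)$, only a flip is possible, and it changes $h$ by $-1$. Thus $\mathcal Ah=-1$ for $n\ne N$, while $\mathcal Ah=0$ at $N$.

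We can therefore fix $\Omega$, and with it $j$, so that

$$
-\mathcal Ah(n,\alpha)\ge1-\delta_{nN}-\xi,\qquad\langle N,\alpha|Q|N,\alpha\rangle\le\xi\tag{22}
$$

for all $n$ and $\alpha$.

*Return to the exact dynamics.* The map $\mathcal H$ annihilates the range of $\Pi$ and is invertible on the range of $1-\Pi$. Equation (6) and $\|X\|=\tau_s$ give

$$
\|(1-\Pi)X\|\le K\|\mathcal HX\|\le K(1+\lambda\tau_s).\tag{23}
$$

Let $x(n,\alpha)=\langle n,\alpha|X_\alpha|n,\alpha\rangle$. These numbers are nonnegative and sum to $\tau_s$.

Multiply the $\alpha$ component of (6) by $\sum_nh(n,\alpha)|n,\alpha\rangle\langle n,\alpha|$, take the trace, and sum over $\alpha$. The term containing $\mathcal H$ vanishes. The term containing $s$ is nonnegative and can be dropped. Using (23) for the off-diagonal part of $X$, we find

$$
-\lambda\sum_{n,\alpha}x(n,\alpha)\,\mathcal Ah(n,\alpha)\le3N(1+\Gamma\tau_s)+K\lambda(1+\lambda\tau_s).\tag{24}
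$$

The discounted time spent outside the trap is $\tau_s^Q=\sum_\alpha\mathrm{Tr}(QX_\alpha)$. By (22) and (23),

$$
\tau^Q_s\le\sum_{n\ne N,\ \alpha}x(n,\alpha)+\xi\tau_s+K(1+\lambda\tau_s).
$$

We bound the remaining sum with (22) and (24). After enlarging $K$, this gives

$$
\tau_s^Q\le\Big(2\xi+K\lambda+\frac{3N\Gamma}{\lambda}\Big)\tau_s+t_0,\qquad t_0=\frac{3N}\lambda+K .
$$

Fix $\lambda$ so small that (6) holds, $K\lambda\le\xi$ and $\beta E^r\le\zeta$. Set $\Gamma_0=\xi/t_0$, so that $\Gamma_0\le\xi\lambda/(3N)\le\lambda$. For $0\le\Gamma\le\Gamma_0$ and $0<s\le\lambda$ we then have

$$
\tau^Q_s\le4\xi\tau_s+t_0 .\tag{25}
$$

If $\Gamma=0$, then $\tau_s=1/s$, and (25) proves (i).

If $\Gamma>0$, then $\Gamma(\tau_s-\tau^Q_s)=\int_0^\infty e^{-st}\,d\eta(t)\le1$. Hence $(1-4\xi)\Gamma\tau_s\le1+\xi$. Letting $s\downarrow0$ gives $\Gamma\tau\le(1+\xi)/(1-4\xi)\le1+\zeta$. The efficiency bound follows from (2). ∎

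Exact zeros of $J$ are not essential. The proof needs only exponential decay of $C$ and the inequalities (22), which can be arranged to hold with room to spare.

Some condition on the energies is necessary. For two sites of equal energy with identical baths, exchanging the sites and their baths while reversing $\alpha$ is a symmetry of the sink-free model. A maximally mixed initial state then keeps population $1/2$ on each site, so (i) fails.

Theorem 2 applies to both the chain and the ring of [7], whose site energies are $(2v,v,0)$. The tree $1$–$2$–$3$ gives the signs $(+,-,+)$, which is the anti-correlated pattern used there. The moduli of the amplitudes may be taken as nearly equal as desired.

Table 1 compares the three environments on the uphill chain of Sec. 3.2.

| Environment | Start on site 1 | Least favourable starting site |
|---|---|---|
| Any stationary classical noise | $\Gamma\tau\ge2$ | $\Gamma\tau\ge N$ |
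| Any baths with $\beta E^r_n\le1$ | $\Gamma\tau\ge c_1e^{\beta\delta(N-1)}$ | $\Gamma\tau\ge c_1e^{\beta\delta(N-1)}$ |
| Bath+RTN of Theorem 2, $\Gamma\le\Gamma_0$ | $\Gamma\tau\le1+\zeta$ | $\Gamma\tau\le1+\zeta$ |

**Table 1.** Average trapping times on the uphill chain, with $c_1=\exp(-1-2\beta v e^{\beta\delta/2})$. The first two rows hold for every $\Gamma$. The baths used in the third row belong to the class in the second.

The three-site result of [7] compared two environments at the same noise parameters. Here a single bath+RTN environment outperforms every environment in both competing classes. Its advantage over bounded-reorganization baths is exponential in $N$. Its advantage over classical noise is essentially a factor of 2 from site 1 and a factor of $N$ from the least favourable site, or more.

## 4. Conclusions

We have bounded the trapping time in terms of the stationary trap population and the relative entropy of the initial state. The bound holds at any coupling strength and for any memory of the environment. It shows that classical noise alone is limited by entropy, and thermal baths alone by free energy.

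The combination overcomes both limits. Under the stated condition on the site energies, it approaches the performance of an excitation placed directly on the trap. In response to the questions raised in [7], this optimum is independent of the number of sites, the coupling configuration and the temperature, provided the noise and the spectral density are adapted to the network.

The results have limits. Theorem 2 uses large noise amplitudes, slow switching, an engineered spectral density and a weak sink. Its threshold $\Gamma_0$ depends on the network, the temperature and $\zeta$. It does not certify the numerical curves of [7] at their particular parameter values. The explicit bound (15) is informative only when the trap lies above the initial state in free energy.

How large can $\Gamma_0$ be made compared with the electronic couplings? What is the best trapping time at a prescribed noise amplitude or power? Both questions matter for implementing the construction in superconducting circuits or trapped ions.
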